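\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\Sf}{\mathcal S}
\newcommand{\Ef}{\mathcal E}
\newcommand{\Wf}{\mathcal W}
\newcommand{\dd}{\mathsf d}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lex}{\operatorname{le}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\Frac}{\operatorname{Frac}}

\title{On the Baumslag--Pride theorem for associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an associative algebra over an algebraically closed field, presented with at least two more generators than relations. We prove that $A$ maps onto a full matrix algebra over a free algebra of rank two if and only if $A$ has a nonzero finite-dimensional module. We also answer Zelmanov's question on free subalgebras for augmented presentations of deficiency at least two over any field, and show that every nonzero complex one-relator algebra with at least three generators is SQ-universal.
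\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\kk$ be a field, let $R=\kk\langle x_1,\ldots,x_n\rangle$ be the free unital associative algebra, and let
\[
 A=R/(f_1,\ldots,f_m).
\]
The number $n-m$ is the deficiency of the presentation. Baumslag and Pride \cite{BP} proved that a group of deficiency at least two has a subgroup of finite index which maps onto a nonabelian free group. Such a group is SQ-universal, meaning that every countable group embeds in one of its quotients. For one-relator groups with at least three generators, SQ-universality is an earlier theorem of Sacerdote and Schupp \cite{SS}. Bahturin and Olshanskii \cite{BO} extended the Baumslag--Pride theorem to restricted Lie algebras.

For associative algebras, even the existence of a noncommutative free subalgebra is problematic. If the $f_j$ have no constant terms and $n-m\geq2$, then $A$ satisfies the Golod--Shafarevich inequality. This inequality alone gives no free subalgebra, as Golod's nil algebras show. Those algebras are built with infinitely many relations, and Zelmanov asked whether finitely presented Golod--Shafarevich algebras contain free subalgebras; see \cite{Z,Sm}. Smoktunowicz \cite{Sm} gave a positive answer for homogeneous relations whose degrees are large and satisfy gap conditions. For $m=1$ and $n\geq3$ in characteristic zero, a free subalgebra is provided by Makar-Limanov's Freiheitssatz \cite{ML}. We know of no earlier result covering arbitrary relations when $m\geq2$.

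An analogue of the Baumslag--Pride theorem needs a hypothesis besides the deficiency. The Leavitt algebra with generators $u_1,u_2,v_1,v_2$ and relations $v_iu_j=\delta_{ij}$, $u_1v_1+u_2v_2=1$ is simple \cite{Le}. Adjoin generators $y_1,\ldots,y_q$ and the single relation
\[
 \sum_{i=1}^q u_2^{i-1}u_1y_i=0 .
\]
Left multiplication by $v_1v_2^{i-1}$ gives $y_i=0$. So this simple algebra has presentations of arbitrarily large deficiency. Our main result says that the missing hypothesis is the obviously necessary one. A \emph{corner} of an algebra $\Lambda$ is an algebra $e\Lambda e$ with $e^2=e\in\Lambda$.

\begin{theorem}\label{thm:main}
Let $\kk$ be algebraically closed, of any characteristic. Suppose that $n-m\geq2$ and that $A$ has a nonzero finite-dimensional module. Then:
\begin{enumerate}
\item[(a)] for some $r\geq1$ there is a surjective homomorphism $A\to M_r(\kk\langle a,b\rangle)$;
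\item[(b)] every countably generated $\kk$-algebra is isomorphic to a corner of a quotient of $A$.
\end{enumerate}
\end{theorem}

Conclusion (a) implies that $A$ has a nonzero finite-dimensional module. Conclusion (b) is a strong form of SQ-universality. Nothing is assumed about the degrees or the homogeneity of the relations. The same construction works for augmented algebras over every field.

\begin{corollary}\label{cor:free}
Let $\kk$ be any field. If $n-m\geq2$ and the $f_j$ have no constant terms, then $A$ contains a free subalgebra of rank two.
\end{corollary}

This settles Zelmanov's question in deficiency at least two. We do not settle it for general finitely presented Golod--Shafarevich algebras.

A one-relator algebra may have no nonzero finite-dimensional module, as the relation $[x_1,x_2]=1$ shows in characteristic zero. Nevertheless, the Sacerdote--Schupp theorem has an analogue with no hypothesis on modules.

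\begin{theorem}\label{thm:one}
Let $\kk$ be an uncountable algebraically closed field of characteristic zero, and let $A=R/(f)$. Suppose that $n\geq3$ and $f$ is nonconstant, or that $n=2$ and $f$ lies in the square of the ideal generated by a nonconstant polynomial. Then every countably generated $\kk$-algebra is isomorphic to a corner of a quotient of $A$.
\end{theorem}

For Theorem~\ref{thm:one} we use tools from the proof of the asymptotic Makar-Limanov rank conjecture by Yan, Shen and Yang \cite{YSY}. Following \cite{ML}, they solve an equation by Newton corrections in an algebra of symbols. They then use the fact that a word of bounded length shifts the order by a bounded amount, which keeps the error of a finite compression near the boundary. We use a similar bound to make a \emph{linear} correction exact. For example, let $x$ act on $\kk[z]$ as multiplication by $z$, and let $y$ send $z^L$ to $1$ and every other monomial to $0$. Then
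\[
 yx^iy=0\quad(0\leq i<L),\qquad yx^Ly=y .
\]
A short polynomial sees $y$ only to first order, while the long word $x^Ly$ is an idempotent of rank one. We arrange the same behavior for a solution of the linearized relations. Killing obstructions by separating supports goes back to \cite{BP} and is explicit in Lackenaby's work on large groups \cite{La}. The auxiliary algebra below has a sandwich multiplication similar to that of the matrix wreath products in \cite{AAJZ}.

Section~\ref{sec:symbol} introduces symbols in one and two sets of variables. Section~\ref{sec:exact} turns a suitable solution of the linearized relations into a quotient with a prescribed corner. Such solutions are constructed from curves of simple modules in Section~\ref{sec:curve}, and from the Newton approximations of \cite{YSY} in Section~\ref{sec:one}. Section~\ref{sec:finite} passes to finite matrices, and Section~\ref{sec:final} completes the proofs.

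Algebras and homomorphisms are unital, except that a corner $e\Lambda e$ has unit $e$. Tensor products are over $\kk$ unless indicated, and $E_{ij}$ denotes a matrix unit.

\section{Symbols and two-point symbols}\label{sec:symbol}
We use two algebras of series, both denoted by $\Sf$. In the \emph{commutative case}, $\Sf=\kk((z^{-1}))$, and we put $p=1$. In the \emph{differential case}, $\kk$ has characteristic zero, $p\geq1$ is an integer, and $\Sf$ consists of the sums $\sum_{r\in p^{-1}\mathbb Z}a_rz^r$ with $a_r\in\kk[[t_1,t_2]]$ and $a_r=0$ for large $r$. Let $\delta=\partial/\partial t_1$ and $\eta=\partial/\partial t_2$ act on coefficients. The multiplication is
\begin{equation}\label{eq:star}
 P\star Q=\sum_{j\geq0}\frac{\Delta^j(P)\,\delta^j(Q)}{j!},
 \qquad \Delta(az^r)=(ra+\eta a)z^{r-1},
\end{equation}
where the products on the right are commutative products of series. Formula~\eqref{eq:star} defines an associative algebra for coefficients in any field of characteristic zero with commuting derivations $\delta,\eta$ \cite[Lemma~3]{YSY}. We apply this to the fraction field of $\kk[[t_1,t_2]]$, and from now on omit the sign $\star$.

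An \emph{exponent} is a triple $\gamma=(r,i,j)$, standing for the monomial $z^\gamma=t_1^it_2^jz^r$. In the commutative case $i=j=0$. Put $|\gamma|=r$, and write $[\gamma]P$ for the coefficient of $z^\gamma$ in $P$. Declare $(r,i,j)>(r',i',j')$ if $r>r'$, or if $r=r'$ and $(i,j)$ is lexicographically smaller than $(i',j')$. This order is compatible with addition. Every nonempty set of exponents with $|\gamma|$ bounded above has a largest element. Thus $P\ne0$ has a leading exponent $\lex P$, a leading coefficient $\lc P\in\kk^\times$, and an order $\ord P=|\lex P|$.

The terms with $j\geq1$ in \eqref{eq:star} lower the order, so the following properties hold in both cases.
\begin{enumerate}
\item[(S1)] If all exponents of $P$ are at most $\alpha$ and all exponents of $Q$ are at most $\beta$, then all exponents of $PQ$ are at most $\alpha+\beta$, and $[\alpha+\beta](PQ)=[\alpha]P\cdot[\beta]Q$.
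\item[(S2)] Once the orders of $P$ and $Q$ are bounded, each coefficient of $PQ$ is a fixed finite bilinear expression in the coefficients of $P$ and $Q$.
\end{enumerate}

Let $\Ef$ be the space of formal sums
\[
 U=\sum_{\mu,\nu}U_{\mu\nu}\,z^\mu\otimes z^\nu,\qquad U_{\mu\nu}\in\kk,
\]
in which $|\mu|$ and $|\nu|$ are bounded above. We say that $U$ has order at most $B$ if both are bounded by $B$. The rows and columns
\[
 U^\mu=\sum_\nu U_{\mu\nu}z^\nu,\qquad U_\nu=\sum_\mu U_{\mu\nu}z^\mu
\]
belong to $\Sf$. The natural map $\Sf\otimes\Sf\to\Ef$ is injective. Indeed, if $\sum P_i\otimes Q_i$ maps to zero and the $Q_i$ are linearly independent, then inspection of the rows gives $P_i=0$.

By (S2), the rule
\[
 (P\otimes Q)\bullet(P'\otimes Q')=PP'\otimes Q'Q
\]
extends to $\Ef$. We make $\Ef$ an $\Sf$-bimodule by $PUQ=(P\otimes Q)\bullet U$. For an exponent $\gamma$, define the \emph{contraction} $U\circ_\gamma V\in\Ef$ by
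\begin{equation}\label{eq:contraction}
 (U\circ_\gamma V)_{\mu\nu}=[\gamma](U^\mu V_\nu).
\end{equation}
On simple tensors it is given by $(P\otimes Q)\circ_\gamma(P'\otimes Q')=[\gamma](QP')\,P\otimes Q'$. If $U$ and $V$ have order at most $B$, then so does $(UP)\circ_\gamma V$, and
\begin{equation}\label{eq:far}
 (UP)\circ_\gamma V=0\qquad\text{whenever }|\gamma|>2B+\ord P .
\end{equation}
By (S2), each coefficient of any of these operations depends on finitely many coefficients of the arguments, once their orders are bounded. A multilinear identity between them therefore holds in general if it holds for simple tensors.

\begin{lemma}\label{lem:ore}
The ring $(\Ef,\bullet)$ is a right Ore domain.
\end{lemma}
\begin{proof}
Filter $\Ef$ by the total order $|\mu|+|\nu|$. In a given element, each total order arises from finitely many pairs $(|\mu|,|\nu|)$. Hence the associated graded ring is a commutative Laurent polynomial ring in $z^{1/p}\otimes1$ and $1\otimes z^{1/p}$. Its coefficient ring is $\kk$ or a power series ring in four variables. It follows that $\Ef$ is a domain.

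The elements of order at most $0$ form a subring $\Ef_0$, complete for this filtration. Its associated graded ring is the polynomial ring in $z^{-1/p}\otimes1$ and $1\otimes z^{-1/p}$ over the same coefficient ring, and is Noetherian. By successive approximation, a right ideal of $\Ef_0$ is generated by finitely many elements whose leading forms generate its graded ideal. Thus $\Ef_0$ is a right Noetherian domain, hence right Ore. Finally, right multiplication by $z^{-r}\otimes z^{-r}$, for large $r$, moves any two nonzero elements of $\Ef$ into $\Ef_0\setminus\{0\}$. There they have a nonzero common right multiple.
\end{proof}

\section{Exact corrections and prescribed corners}\label{sec:exact}
Given a homomorphism $\rho:R\to M_N(\Sf)$, a \emph{$\rho$-derivation} is a linear map $\dd:R\to M_N(\Ef)$ with $\dd(gg')=\rho(g)\,\dd g'+\dd g\,\rho(g')$. Its values on the generators can be prescribed arbitrarily. An \emph{admissible datum} for $A$ consists of $\rho$, $\dd$ and elements $h,\tau\in R$ such that
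\begin{equation}\label{eq:datum}
\begin{gathered}
 \rho(f_j)=0,\qquad \dd f_j=0\qquad(1\leq j\leq m),\\
 \rho(h)=0,\qquad \dd h=HE_{11},\qquad \rho(\tau)=sE_{11},
\end{gathered}
\end{equation}
where $0\ne H\in\Ef$, $s\in\Sf$ and $\ord s>0$.

Let $\Phi$ be a $\kk$-algebra. Choose exponents with $|\gamma_0|<|\gamma_1|<\cdots$ and elements $c_0,c_1,\ldots\in\Phi$. On
\[
 \Wf=\Sf\oplus(\Ef\otimes\Phi)
\]
use the product of $\Sf$, its two actions on $\Ef$, and the rule
\[
 (U\otimes\alpha)(V\otimes\beta)=\sum_{j\geq0}(U\circ_{\gamma_j}V)\otimes\alpha c_j\beta .
\]
The sum is finite by \eqref{eq:far}. On simple tensors this rule reads
\begin{equation}\label{eq:sandwich}
 (P\otimes Q\otimes\alpha)(P'\otimes Q'\otimes\beta)=P\otimes Q'\otimes\alpha\,\varphi(QP')\,\beta,
\end{equation}
where $\varphi(P)=\sum_j([\gamma_j]P)\,c_j$. Associativity on simple tensors is immediate from \eqref{eq:sandwich}, so $\Wf$ is an associative algebra. We identify $U\in\Ef$ with $U\otimes1$.

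For nonzero $\xi,\xi'\in\Sf$ and $\alpha\in\Phi$, put $\zeta_\alpha=(\xi\otimes\xi'\otimes\alpha)E_{11}$. By \eqref{eq:contraction}, a product in $\Wf$ beginning and ending with $\xi\otimes\xi'$ lies in $\xi\otimes\xi'\otimes\Phi$. Hence there is a linear map $\omega\mapsto\langle\omega\rangle$ from $M_N(\Wf)$ to $\Phi$ such that
\begin{equation}\label{eq:rankone}
 \zeta_\alpha\,\omega\,\zeta_\beta=\zeta_{\alpha\langle\omega\rangle\beta}.
\end{equation}

\begin{proposition}\label{prop:corner}
Suppose that $A$ has an admissible datum, and let $\Phi$ be generated by $g_1=1,g_2,g_3,\ldots$. One can choose the $\gamma_j$ and $c_j$, a column $\xi\neq0$ and a row $\xi'\neq0$ of $H$, and positive integers $\ell_0,\ell_1,\ldots$, so that
\[
 \theta(x_i)=\rho(x_i)+\dd x_i
\]
defines a homomorphism $\theta:A\to M_N(\Wf)$ with
\begin{equation}\label{eq:goal}
 \theta(h\tau^{\ell_0}h)=\zeta_1,\qquad
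 \langle\theta(\tau^{\ell_j})\rangle=g_j\quad(j\geq1).
\end{equation}
The element $e=\theta(h\tau^{\ell_0}h\tau^{\ell_1})$ is idempotent. There is an isomorphism $\Phi\to e\,\theta(A)\,e$ sending $g_j$ to $\theta(h\tau^{\ell_0}h\tau^{\ell_j})\,e$.
\end{proposition}
\begin{proof}
Let $\mu$ be the largest index of a nonzero row of $H$, and $\nu$ the largest index of a nonzero column. Put $\xi=H_\nu$, $\xi'=H^\mu$ and $\sigma=\ord s$. Let $D\geq2$ bound the degrees of $h$, $\tau$ and the $f_j$. Choose $B\geq1$ which bounds the orders of $H$ and of all entries of $\rho(x_i)$, $\dd x_i$ and $\dd\tau$. Enlarge it so that $|\mu|$, $|\nu|$, $\ord\xi$ and $\ord\xi'$ are at least $-B$. Set
\[
 \gamma_0=\nu+\ell_0\lex s+\mu,\qquad
 \gamma_j=\lex\xi'+\ell_j\lex s+\lex\xi\quad(j\geq1).
\]
Since $\sigma>0$, we can choose the $\ell_j$ so that $(D+6)B<|\gamma_0|<|\gamma_1|<\cdots$. For all $j\geq0$ we have
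\begin{equation}\label{eq:height}
 |\gamma_j|\geq\ell_j\sigma-2B .
\end{equation}
Put $c_0=(\lc s)^{-\ell_0}$ and leave the other $c_j$ arbitrary for now.

Regard $\theta$ first as a homomorphism on $R$, and expand its value on a word of length at most $D$. A term with two or more corrections contains a factor $\dd x_i\,\rho(w)\,\dd x_{i'}$, where $w$ has length at most $D-2$. This factor vanishes by \eqref{eq:far}, because $2B+(D-2)B<|\gamma_0|$. Thus
\[
 \theta(g)=\rho(g)+\dd g\qquad(\deg g\leq D).
\]
In particular $\theta(f_j)=0$, so $\theta$ is defined on $A$. Moreover $\theta(h)=HE_{11}$ and $\theta(\tau)=sE_{11}+V$, where $V=\dd\tau$.

Let $Y\in M_N(\Ef)$ have entries of order at most $B$, and let $j\geq0$. We claim that, in the expansion of $Y\theta(\tau)^{\ell_j}Y$, the terms containing $V$ involve no $c_i$ with $i\geq j$. Such a term is
\[
 Y(sE_{11})^{a_0}V(sE_{11})^{a_1}\cdots V(sE_{11})^{a_q}Y,
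 \qquad q\geq1,\quad a_0+\cdots+a_q\leq\ell_j .
\]
Its entries are sums of iterated contractions at $\gamma_{i_0},\ldots,\gamma_{i_q}$, tensored with $c_{i_0}\cdots c_{i_q}$. By \eqref{eq:far}, a nonzero contribution has $|\gamma_{i_u}|\leq2B+a_u\sigma$ for every $u$. Suppose that some $i_u\geq j$. Adding this inequality for $u$ and for one other index, and using \eqref{eq:height}, gives
\[
 |\gamma_j|+|\gamma_0|\leq4B+\ell_j\sigma\leq|\gamma_j|+6B .
\]
This contradicts $|\gamma_0|>6B$ and proves the claim.

Take $j=0$ and $Y=HE_{11}$. The terms containing $V$ vanish, so $\theta(h\tau^{\ell_0}h)=(Hs^{\ell_0})HE_{11}$. Every row of $H$ has exponents at most $\nu$, and every column has exponents at most $\mu$. By (S1), only the contraction at $\gamma_0$ survives. Its coefficient at $(\mu',\nu')$ is
\[
 [\gamma_0]\bigl(H^{\mu'}s^{\ell_0}H_{\nu'}\bigr)=H_{\mu'\nu}\,(\lc s)^{\ell_0}H_{\mu\nu'} .
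\]
Hence $\theta(h\tau^{\ell_0}h)=\zeta_1$.

Now take $j\geq1$ and $Y=\zeta_1$. The term without $V$ contributes $\varphi(\xi's^{\ell_j}\xi)$ to $\langle\theta(\tau^{\ell_j})\rangle$, and $\xi's^{\ell_j}\xi$ has leading exponent $\gamma_j$. Together with the claim, this gives
\[
 \langle\theta(\tau^{\ell_j})\rangle=\kappa_jc_j+P_j(c_0,\ldots,c_{j-1}),
 \qquad \kappa_j=\lc(\xi's^{\ell_j}\xi)\ne0 .
\]
Here $P_j$ is a noncommutative polynomial over $\kk$, independent of the choice of the $c_i$. Define recursively $c_j=\kappa_j^{-1}(g_j-P_j(c_0,\ldots,c_{j-1}))$. This proves \eqref{eq:goal}.

Put $y=\theta(\tau^{\ell_1})$, so that $\langle y\rangle=1$, and define $\iota(\alpha)=\zeta_\alpha y$. By \eqref{eq:rankone}, $\iota$ is multiplicative and $\iota(\alpha)\zeta_1=\zeta_\alpha$. Thus $\iota$ is injective and $e=\iota(1)$ is idempotent. For $\lambda\in\theta(A)$ we have $e\lambda e=\iota(\langle y\lambda\rangle)$. Conversely,
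\[
 \iota(g_j)=\zeta_1\theta(\tau^{\ell_j})\zeta_1y=\theta(h\tau^{\ell_0}h\tau^{\ell_j})\,e
\]
lies in $e\,\theta(A)\,e$. Therefore $\iota(\Phi)=e\,\theta(A)\,e$.
\end{proof}

\section{Linearization along a curve of simple modules}\label{sec:curve}
We use two classical results. Posner's theorem, in Rowen's form, says that inverting the nonzero central elements of a prime PI algebra gives a finite-dimensional central simple algebra over the fraction field of its center \cite{Row}. Tsen's theorem says that such an algebra splits if that field has transcendence degree one over an algebraically closed field.

\begin{lemma}\label{lem:curve}
Under the hypotheses of Theorem~\ref{thm:main}, $A$ has an admissible datum in the commutative case. There is a finitely generated subalgebra $Z\subset\Sf$ with
\[
 \rho(R)\subset M_N(Z),\qquad \dd(R)\subset M_N(Z\otimes Z).
\]
If $A$ has a one-dimensional module, one can take $\tau=x_i$ and $h=[x_i,x_{i'}]$ for suitable $i,i'$.
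\end{lemma}
\begin{proof}
Let $N$ be the least dimension of a nonzero $A$-module. All modules of dimension $N$ are simple. They form a nonempty subvariety of $M_N(\kk)^n$ defined by $mN^2$ equations, so each component has dimension at least $2N^2$. Conjugation orbits have dimension less than $N^2$. Hence this variety contains an irreducible closed curve $C$ which meets two different orbits.

Let $\mathcal B\subset M_N(\kk[C])$ be the image of $R$ under the tautological representation. By Burnside's theorem at one point of $C$, it spans $M_N(\kk(C))$ over $\kk(C)$. Thus $\mathcal B$ is a prime PI algebra, and its center consists of scalar matrices. Let $K\subset\kk(C)$ be the fraction field of the center. By Posner's theorem, $\mathcal BK$ is central simple over $K$. Its degree is $N$, because the surjection $\mathcal BK\otimes_K\kk(C)\to M_N(\kk(C))$ has a simple source.

If $K=\kk$, then $\mathcal B\cong M_N(\kk)$, and all points of $C$ give isomorphic modules. This is excluded. So $K$ is the function field of a curve, and Tsen's theorem identifies $\mathcal BK$ with $M_N(K)$. Let $\rho:R\to M_N(K)$ be the resulting homomorphism, with image $\mathcal B$. Clearing denominators gives a central element $s\in\mathcal B\setminus\kk$ and elements $\epsilon_{ij}\in R$ with $\rho(\epsilon_{ij})=sE_{ij}$. Expansion at a pole of $s$ embeds $K$ in $\Sf=\kk((z^{-1}))$, with $\ord s>0$. Put $\tau=\epsilon_{11}$.

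The ring $K\otimes K$ is a domain; let $L$ be its fraction field. Make $M_N(L)$ an $M_N(K)$-bimodule, with $K$ acting through the first tensor factor on the left and through the second on the right. The $\rho$-derivations $R\to M_N(L)$ form an $L$-vector space of dimension $nN^2$. Those which kill all the $f_j$ form a subspace of dimension at least $2N^2$.

A derivation $\dd$ which kills $\ker\rho$ descends to $\mathcal B$. Differentiating $sP=Ps$ then gives
\begin{equation}\label{eq:inner}
 (s\otimes1-1\otimes s)\,\dd P=P\,\dd s-\dd s\,P\qquad(P\in\mathcal B).
\end{equation}
Since $s\notin\kk$, such a derivation is determined by $\dd s$. These derivations therefore form a space of dimension at most $N^2$. Consequently there are $\dd$ and $h_0\in\ker\rho$ with $\dd f_j=0$ for all $j$ and $\dd h_0\ne0$. After multiplication by a common denominator, $\dd$ takes values in $M_N(K\otimes K)\subset M_N(\Ef)$. If the $(i,j)$ entry of $\dd h_0$ is nonzero, then $h=\epsilon_{1i}h_0\epsilon_{j1}$ satisfies
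\[
 \rho(h)=0,\qquad \dd h=(s\otimes s)(\dd h_0)_{ij}E_{11}\ne0 .
\]
This proves \eqref{eq:datum}. Let $Z$ be generated by the entries of the $\rho(x_i)$ and the tensor factors in the entries of the $\dd x_i$.

If $N=1$, take for $s$ a nonconstant coordinate $\rho(x_i)$, and put $\tau=x_i$. The computation \eqref{eq:inner} shows that a derivation killing every $[x_i,x_{i'}]$ is determined by $\dd x_i$. So the same dimension count lets us take one of these commutators as $h$.
\end{proof}

\section{Linearization at a symbolic solution}\label{sec:one}
In this section $\kk$ is uncountable, algebraically closed and of characteristic zero. Let $\kk_0$ be an algebraically closed field of characteristic zero, and let $F/\kk_0$ be a field with commuting derivations $\delta,\eta$ vanishing on $\kk_0$. Write $\Sf_p(F)$ for the algebra defined by \eqref{eq:star} with coefficients in $F$. We need the following result of \cite[Lemma~2 and Proposition~10]{YSY}.

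\begin{quote}
\emph{Let $g\in\kk_0\langle x_1,x_2\rangle$ be nonconstant, with abelianization a nonzero constant. There are integers $B_0,M$ such that for every $T\geq1$ there are such a field $F_T$, an integer $1\leq p_T\leq M$ and $Y_T\in\Sf_{p_T}(F_T)$ with}
\[
 \ord Y_T<B_0,\qquad \ord g(zY_T,zY_T^2)\leq-T .
\]
\end{quote}

\begin{lemma}\label{lem:solution}
Let $g\in\kk\langle x_1,x_2\rangle$ be nonconstant. For some $p$ there is a homomorphism $\rho:\kk\langle x_1,x_2\rangle\to\Sf$, in the differential case, such that $\rho(g)=0$ and some $\rho(x_i)$ has positive order.
\end{lemma}
\begin{proof}
If the abelianization of $g$ is not a nonzero constant, it vanishes on an irreducible plane curve. Expansion at a pole of a coordinate gives the required solution in $\kk((z^{-1}))\subset\Sf$.

Otherwise apply the quoted result over a countable algebraically closed subfield $\kk_0\subset\kk$ containing the coefficients of $g$. Put $p=M!$, so that $Y_T\in\Sf_p(F_T)$ for all $T$. Let $F$ be a nonprincipal ultraproduct of the differential fields $F_T$. Taking the ultraproduct of each coefficient of $Y_T$ defines $Y\in\Sf_p(F)$, since the orders are bounded. Each coefficient of $g(zY,zY^2)$ is a polynomial over $\kk_0$ in finitely many derivatives of finitely many coefficients of $Y$. The same polynomial vanishes at $Y_T$ for all large $T$. Hence $g(zY,zY^2)=0$.

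Replace $F$ by the countable differential field generated over $\kk_0$ by the coefficients of $Y$. As $\kk$ is uncountable and algebraically closed, there is a $\kk_0$-embedding of fields $\chi:F\to\kk$. As in \cite[Section~6]{YSY}, use the Taylor map
\[
 u\longmapsto\sum_{i,j\geq0}\frac{\chi(\delta^i\eta^ju)}{i!\,j!}\,t_1^it_2^j .
\]
By the Leibniz rule it is a $\kk_0$-algebra homomorphism $F\to\kk[[t_1,t_2]]$ commuting with $\delta$ and $\eta$. Applied to coefficients, it carries our solution to a solution $\rho$ in $\Sf$.

On series of order at most zero, the coefficient of $z^0$ is a homomorphism to a commutative ring. The abelianization of $g$ has no zero in that ring. So one of $\rho(x_1),\rho(x_2)$ has positive order.
\end{proof}

\begin{lemma}\label{lem:one}
Under the hypotheses of Theorem~\ref{thm:one}, $A$ has an admissible datum with $N=1$.
\end{lemma}
\begin{proof}
If $n=2$, let $g$ be a nonconstant polynomial with $f\in(g)^2$. If $n\geq3$, put
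\[
 w_i=x_1x_2^{\deg f+i}x_1\quad(3\leq i\leq n),\qquad g=f(x_1,x_2,w_3,\ldots,w_n).
\]
This substitution is injective on words of length at most $\deg f$. Indeed, the runs of $x_2$ longer than $\deg f$ locate the inserted words and determine their indices. So $g$ is nonconstant in this case too.

Take $\rho$ from Lemma~\ref{lem:solution}, and extend it by $\rho(x_i)=\rho(w_i)$ for $i\geq3$. Then $\rho(f)=0$. Let $\tau$ be a generator whose image has positive order.

For $u=\sum_wu_ww\in R$, define a row $J(u)\in\Ef^n$ by
\[
 J(u)_i=\sum_{w=w'x_iw''}u_w\,\rho(w')\otimes\rho(w'').
\]
The $\rho$-derivation with $\dd x_i=U_i$ satisfies $\dd u=\sum_iJ(u)_i\bullet U_i$. Choose a nonzero $u\in\ker\rho\cap\kk\langle x_1,x_2\rangle$ of least degree. The images of the words in $x_1,x_2$ of length less than $\deg u$ are linearly independent. Hence so are the tensors occurring in each $J(u)_i$. Thus $J(u)\ne0$, and $J(u)_i=0$ for $i\geq3$.

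If $n=2$, every $\rho$-derivation kills $(g)^2$. Take $h=u$ and any $\dd$ with $\dd u\ne0$.

If $n\geq3$, then $x_3-w_3\in\ker\rho$ and $J(x_3-w_3)_3=1$. Let $\mathcal K$ be the skew field of right fractions of $\Ef$, given by Lemma~\ref{lem:ore}. The rows $J(u)$ and $J(x_3-w_3)$ are left linearly independent over $\mathcal K$. So for some $h\in\{u,x_3-w_3\}$ the row $J(h)$ is not in $\mathcal K\bullet J(f)$. There is then a column $U\in\mathcal K^n$ with $J(f)\bullet U=0$ and $J(h)\bullet U\ne0$. After right multiplication by a common denominator, $U\in\Ef^n$. The corresponding derivation satisfies \eqref{eq:datum}.
\end{proof}

\section{Passage to finite matrices}\label{sec:finite}
In this section $\kk$ is algebraically closed and $\Phi=\kk\langle y_1,y_2,y_3,y_4\rangle$.

\begin{lemma}\label{lem:points}
Under the hypotheses of Theorem~\ref{thm:main}, there are a homomorphism $\pi:A\to M_{N'}(\Phi)$, a column $u$ and a row $v$ over $\Phi$ such that
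\[
 u\Phi v\subset\pi(A),\qquad 1\in v\,\pi(A)\,u .
\]
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:corner} to the datum of Lemma~\ref{lem:curve}, with $g_1=1$ and $g_{j+1}=y_j$ for $1\leq j\leq4$. Since $H\in Z\otimes Z$, its rows and columns lie in $Z$. In particular $\xi,\xi'\in Z$.

For a linear map $\psi:Z\to\Phi$, formula \eqref{eq:sandwich} with $\psi$ in place of $\varphi$ makes $Z\oplus(Z\otimes Z\otimes\Phi)$ an algebra $\Wf_\psi$. The homomorphism $\theta$ takes values in $M_N(\Wf_\psi)$ for $\psi=\varphi|_Z$. The identities $\theta(f_j)=0$, together with \eqref{eq:goal} for $j\leq5$, use only finitely many values of $\varphi$. They therefore remain true for every $\psi$ which agrees with $\varphi$ on a certain finite-dimensional subspace $Z_0\subset Z$.

The algebra $Z$ is a finitely generated commutative domain. By the Nullstellensatz, evaluations at its $\kk$-points span the dual of $Z_0$. We may therefore choose
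\[
 \psi(P)=\sum_{q\in\Omega}P(q)\,d_q,\qquad d_q\in\Phi,
\]
with $\Omega$ a finite set of points. The formulas
\[
 P\longmapsto\operatorname{diag}(P(q))_{q\in\Omega},\qquad
 P\otimes Q\otimes\alpha\longmapsto\bigl(P(q)\,\alpha\,Q(q')\,d_{q'}\bigr)_{q,q'\in\Omega}
\]
define a homomorphism $\Wf_\psi\to M_{|\Omega|}(\Phi)$, by \eqref{eq:sandwich}. Apply it entrywise to obtain $\varpi:M_N(\Wf_\psi)\to M_{N|\Omega|}(\Phi)$, and put $\pi=\varpi\theta$.

Let $u$ and $v$ have entries $\xi(q)$ and $\xi'(q)d_q$ in the first block, and zeros elsewhere. Then $\varpi(\zeta_1)=uv$. Also $v\varpi(\omega)u=\langle\omega\rangle$, as one checks on elements of $Z$ and on simple tensors. Hence \eqref{eq:goal} gives $uv\in\pi(A)$ and $v\,\pi(\tau^{\ell_j})\,u=g_j$ for $j\leq5$. Alternating products of $uv$ and the $\pi(\tau^{\ell_j})$ give $uwv\in\pi(A)$ for every word $w$ in $y_1,\ldots,y_4$.
\end{proof}

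\begin{lemma}\label{lem:full}
Let $\Lambda\subset M_{N'}(\Phi)$ be a subalgebra, and let $u$ be a column and $v$ a row over $\Phi$ with $u\Phi v\subset\Lambda$ and $1\in v\Lambda u$. Then $\Lambda$ maps onto $M_r(\kk\langle a,b\rangle)$ for some $r\geq1$.
\end{lemma}
\begin{proof}
For two lists $P_1,\ldots,P_q$ and $Q_1,\ldots,Q_q$ in $\Lambda$, put
\[
 G(\lambda)=(vQ_i\lambda P_ju)_{i,j}\in M_q(\Phi),\qquad T=G(1).
\]
Call the lists regular if $T(C)$ is invertible for some $d\geq1$ and some $C\in M_d(\kk)^4$. There are regular lists with $q=1$. All regular lists have $q\leq N'$, because $T$ is the product of a $q\times N'$ and an $N'\times q$ matrix. Fix regular lists with $q$ maximal.

We claim that, at every matrix tuple where $T$ is invertible,
\begin{equation}\label{eq:schur}
 G(\lambda\lambda')=G(\lambda)\,T^{-1}G(\lambda')\qquad(\lambda,\lambda'\in\Lambda).
\end{equation}
Append $\lambda'P_j$ to the first list and $Q_i\lambda$ to the second. The Schur complement of $T$ in the enlarged matrix is the $(i,j)$ entry of the difference of the two sides. By maximality, the enlarged matrix is singular at every tuple. Now evaluate at generic matrices of the size in question. By Amitsur's theorem these generate a domain whose ring of central fractions is a division algebra \cite{Row}. The Schur complement is a noninvertible element of that division algebra, so it is zero. Specialization proves the claim.

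Next we construct a surjection $\chi:\Phi\to M_d(\kk\langle a,b\rangle)$ for which $\chi(T)$ is invertible. Direct sums show that $T(C)$ is invertible for some $C\in M_d(\kk)^4$ with $d$ arbitrarily large. Taking $C$ generic, we may also assume that $C_1,C_2$ generate $M_d(\kk)$. Fix a nonzero column $\mathbf x\in\kk^d$ and consider the vectors
\[
 w'(C)\,Y\,w(C)\,\mathbf x,
\]
where $Y$ is one of the $q^2$ blocks of $T(C)^{-1}$ and $w,w'$ are words of length at most $\deg T$. Their number is bounded independently of $d$. For large $d$ there is therefore a nonzero row $\mathbf y$ annihilating them all. Define $\chi$ by
\[
 (y_1,y_2,y_3,y_4)\longmapsto(C_1,\;C_2,\;C_3+a\,\mathbf x\mathbf y,\;C_4+b\,\mathbf x\mathbf y).
\]
Its image contains $M_d(\kk)$, $a\,\mathbf x\mathbf y$ and $b\,\mathbf x\mathbf y$, so it is surjective. Each block of $X=\chi(T)-T(C)$ is a sum of terms $w(C)\mathbf x\,\beta\,\mathbf yw'(C)$, with $\beta\in\kk\langle a,b\rangle$ and $w,w'$ as above. The choice of $\mathbf y$ gives $X\,T(C)^{-1}X=0$. Hence $\chi(T)=T(C)(1+T(C)^{-1}X)$ is invertible.

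Substituting matrices for $a,b$ always gives a tuple at which $T$ is invertible. A free polynomial vanishing on matrices of all sizes is zero, so \eqref{eq:schur} holds after applying $\chi$. It follows that
\[
 \lambda\longmapsto\chi(T)^{-1}\chi(G(\lambda))
\]
is a homomorphism $\Lambda\to M_{qd}(\kk\langle a,b\rangle)$. For $\alpha\in\Phi$ we have $G(P_i\,u\alpha v\,Q_j)=T(\alpha E_{ij})T$. The image therefore contains every $\chi(\alpha E_{ij})\chi(T)$. These elements span $M_{qd}(\kk\langle a,b\rangle)$, since $\chi$ is surjective and $\chi(T)$ is invertible.
\end{proof}

\section{Completion of the proofs}\label{sec:final}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:curve} supplies an admissible datum, and Proposition~\ref{prop:corner} gives (b). For (a), apply Lemma~\ref{lem:full} to the algebra $\pi(A)$ of Lemma~\ref{lem:points}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
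Let $\bar\kk$ be an algebraic closure of $\kk$. The algebra $A\otimes\bar\kk$ has a one-dimensional module, on which all generators act as zero. By Lemma~\ref{lem:curve} it has an admissible datum with $\tau=x_i$ and $h=[x_i,x_{i'}]$. Apply Proposition~\ref{prop:corner} with $\Phi=\bar\kk\langle a,b\rangle$, $g_2=a$ and $g_3=b$. The two elements
\[
 u_j=h\tau^{\ell_0}h\tau^{\ell_j}\,h\tau^{\ell_0}h\tau^{\ell_1}\qquad(j=2,3)
\]
have integer coefficients, so they belong to $A$. Their images under $\theta$ lie in the corner and correspond to $a$ and $b$. If a polynomial $g$ over $\kk$ satisfies $g(u_2,u_3)=0$, then applying $\theta$ and multiplying by $e$ gives $g(a,b)=0$. Thus $g=0$, and $u_2,u_3$ freely generate a free subalgebra of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Lemma~\ref{lem:one} supplies an admissible datum in the differential case, and Proposition~\ref{prop:corner} applies to it.
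\end{proof}

\end{document}
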